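\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\init}{in}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Principal subspaces and a degeneration of free fermions]
{Presentations of the principal subspaces of the standard
$A_1^{(1)}$-modules via a degeneration of free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the presentations of the principal subspaces
of all the standard $A_1^{(1)}$-modules, a theorem stated by Feigin
and Stoyanovsky and proved by vertex-algebraic methods by Calinescu,
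Lepowsky and Milas. A quadratic grading of the fermionic construction
degenerates each generator into a sum of products of two neighboring
fermions. The completeness of the relations then reduces to the fact
that a fermion squares to zero.
\end{abstract}

\maketitle

\section{Introduction}

The standard modules for the affine Lie algebra
$A_1^{(1)}=\widehat{\mathfrak{sl}(2)}$ have been tied to partition
identities of Rogers-Ramanujan type since the work of Lepowsky and
Wilson \cite{LW} and of Lepowsky and Primc \cite{LP}. The link is
especially direct for the principal subspaces of Feigin and
Stoyanovsky \cite{FS}. Such a subspace is generated from a highest
weight vector by the commuting operators $x_\alpha(-n)$, so it is a
quotient of a polynomial algebra. Theorem 2.2.1$'$ of \cite{FS} states
its defining relations: at level $k$ they are the coefficients of the
$(k+1)$-st power of $\sum_{n\geq 1}x_\alpha(-n)z^n$, together with one
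power of $x_\alpha(-1)$. Capparelli, Lepowsky and Milas \cite{CLM}
used this presentation to derive the Rogers-Selberg recursions.

The difficulty is to show that there are no further relations. One way
is to construct a basis first, as was done with intertwining operators
by Georgiev \cite{G} and Primc \cite{Pr}. Calinescu, Lepowsky and Milas
found a proof that presupposes no basis, at level one in \cite{CalLM1}
and in general in \cite{CalLM2}. It uses tensor powers of the lattice
construction, shift maps between different modules, liftings of these
maps to generalized Verma modules, and intertwining operators. These
tools feed a double induction involving all $k+1$ modules of level $k$.

The work closest to ours belongs to differential algebra, where the
same ideal, in the vacuum case, was studied by Levi \cite{Le}. Pogudin
\cite{Po} embedded the quotient in an exterior algebra. Ait El
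Manssour and Pogudin \cite[Section 4.1]{AP} simplified his proof and
extended it to allow a power of the first variable as a further
relation. These papers do not treat standard modules. However, their
exterior algebra is a subspace of the fermionic Fock space of
\cite{F}, \cite{KP}, and with this identification their argument
yields the presentations. That is the shortest route we can assemble
from the literature. It fixes a monomial order, cuts each reduced
monomial into $k$ interlacing pieces, and builds from these a test
monomial in the exterior algebra. Two recursive arguments then show
that the test monomial occurs in the image of the given monomial and of
no smaller reduced one. Fermions have also been applied to closely
related questions by B.~Feigin and E.~Feigin \cite{FF} and, for the
monomial basis at level one, by Kenzhaev \cite{Ke}.

In this paper we keep Pogudin's map and Levi's reduction of monomials,
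and we dispense with the test monomials and the two recursions. We
arrange the fermions on sites $0,1,2,\dots$, with $k$ at each site,
and give those at site $j$ the degree $j^2$. The lowest part of
$x_\alpha(-n)$ then creates one fermion at site $n-1$ and one at site
$n$. The relations among these lowest parts can be read off from a
single expansion (Lemma \ref{pauli}): they say that no site holds more
than $k$ fermions. They are generated by the lowest parts of the
proposed relations, and the theorem follows. Comparing a kernel with
the kernel of a degenerate map is a standard device (cf.\
\cite[Chapter 11]{S}). What we believe to be new is this particular
degeneration. The proof treats one module at a time, uniformly in the
level and the highest weight. It uses no vertex algebra theory and
assumes no basis or character formula.

Section 2 fixes notation and states the two classical facts that we
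quote. The main result is formulated in Section 3 and proved in
Section 4. In Section 5 we read off the difference-two bases and the
Rogers-Selberg recursions.

\section{The setting}

Let $\g=\mathfrak{sl}(2,\C)$, with its usual basis
$x_\alpha,h,x_{-\alpha}$, and let
$\widehat{\g}=\g\otimes\C[t,t^{-1}]\oplus\C\mathbf{k}$. We write $a(m)$
for $a\otimes t^m$. The element $\mathbf{k}$ is central, and
\[
[a(m),b(n)]=[a,b](m+n)+m\,\mathrm{tr}(ab)\,\delta_{m+n,0}\,\mathbf{k}.
\]
Fix integers $k\geq 1$ and $0\leq i\leq k$, and put
$\Lambda=(k-i)\Lambda_0+i\Lambda_1$. Let $L(\Lambda)$ be the
irreducible $\widehat{\g}$-module of highest weight $\Lambda$, with
highest weight vector $v_\Lambda$. The first fact that we quote is the
irreducibility of integrable highest weight modules.

\begin{proposition}[{\cite[Corollary 10.4]{K}}]\label{kac}
Let $v$ be a nonzero vector in a $\widehat{\g}$-module such that
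\begin{equation}\label{hw}
\begin{gathered}
\mathbf{k}v=kv,\qquad h(0)v=iv,\qquad x_\alpha(0)v=x_{-\alpha}(1)v=0,\\
x_{-\alpha}(0)^{i+1}v=x_\alpha(-1)^{k-i+1}v=0.
\end{gathered}
\end{equation}
Then $v_\Lambda\mapsto v$ extends to an isomorphism
$L(\Lambda)\simeq U(\widehat{\g})v$. \qed
\end{proposition}

The second is the fermionic construction. Let $\mathcal{F}$ be the
exterior algebra on the variables
\[
\phi_c(r),\ \psi_c(r),\ \phi^*_c(r),\ \psi^*_c(r)
\qquad(1\leq c\leq k,\ \ r\in\Z+\tfrac12,\ \ r<0),
\]
each acting on $\mathcal{F}$ by left multiplication. For $r>0$, let
$\phi_c(r)$, $\psi_c(r)$, $\phi^*_c(r)$, $\psi^*_c(r)$ be the odd
partial derivatives with respect to $\phi^*_c(-r)$, $\psi^*_c(-r)$,
$\phi_c(-r)$, $\psi_c(-r)$, respectively. The normally ordered product
${:}u(r)w(s){:}$ means $u(r)w(s)$ if $r<0$ and $-w(s)u(r)$ if $r>0$.

\begin{proposition}[\cite{F}, \cite{KP}]\label{fock}
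The formulas
\begin{gather*}
x_\alpha(m)=\sum\phi_c(r)\psi_c(s),\qquad
x_{-\alpha}(m)=\sum\psi^*_c(r)\phi^*_c(s),\\
h(m)=\sum\bigl({:}\phi_c(r)\phi^*_c(s){:}+{:}\psi_c(r)\psi^*_c(s){:}\bigr),
\qquad \mathbf{k}=k,
\end{gather*}
with sums over $1\leq c\leq k$ and $r+s=m$, make $\mathcal{F}$ a
$\widehat{\g}$-module. \qed
\end{proposition}

This is the $k$-th tensor power of the usual level one action on two
pairs of charged fermions. We use only the fact that the bracket
relations hold.

Set $y_n=x_\alpha(-n)$ for $n\geq 1$. These elements commute, and the
universal enveloping algebra of their span is
\[
A=\C[y_1,y_2,\dots].
\]
We grade $A$ by \emph{weight}, with $y_n$ of weight $n$. Since
$x_\alpha(m)v_\Lambda=0$ for $m\geq 0$, the \emph{principal subspace}
$W(\Lambda)=U(x_\alpha\otimes\C[t,t^{-1}])\,v_\Lambda$ is the image of
\[
f_\Lambda:A\longrightarrow L(\Lambda),\qquad a\mapsto a\cdot v_\Lambda.
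\]
Define $R_t\in A$ (denoted $R^0_{k,t}$ in \cite{CalLM2}) by
\begin{equation}\label{R}
\Bigl(\sum_{n\geq 1}y_nz^n\Bigr)^{k+1}=\sum_{t\geq k+1}R_tz^t,
\end{equation}
and consider the ideal
\[
I_\Lambda=\sum_{t\geq k+1}AR_t+Ay_1^{k-i+1}.
\]
Both $\Ker f_\Lambda$ and $I_\Lambda$ are graded by weight.

When $i=k$ one may omit the variable $y_1$. Let
$A'=\C[y_2,y_3,\dots]$, and let $\rho:A\to A'$ be the substitution
$y_1=0$. We write $f'_\Lambda$ for the restriction of $f_\Lambda$ to
$A'$, and $I'_\Lambda$ for the ideal of $A'$ generated by the
$\rho(R_t)$, which vanish for $t<2(k+1)$.

\section{Formulations of the main result}

The following is Theorem 3.1 of \cite{CalLM2}.

\begin{theorem}\label{main}
For all $k\geq 1$ and $0\leq i\leq k$,
\begin{equation}\label{goal}
\Ker f_\Lambda=I_\Lambda.
\end{equation}
For $i=k$ we also have $\Ker f'_\Lambda=I'_\Lambda$.
\end{theorem}

The second assertion follows from the first. Indeed, for $i=k$ the
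ideal $I_\Lambda$ contains $Ay_1=\Ker\rho$, so that
$I_\Lambda\cap A'=\rho(I_\Lambda)=I'_\Lambda$.

There is an equivalent statement for the generalized Verma module
$N(\Lambda)$, induced at level $k$ from the $(i+1)$-dimensional
irreducible $\g$-module. Let $v^N_\Lambda$ be its highest weight
vector, and let $\pi_\Lambda$ and $\pi'_\Lambda$ be the restrictions of
the natural map $N(\Lambda)\to L(\Lambda)$ to $Av^N_\Lambda$ and
$A'v^N_\Lambda$. The map $a\mapsto av^N_\Lambda$ is injective on $A$ by
the Poincar\'e-Birkhoff-Witt theorem. Hence Theorem \ref{main} is
equivalent to Theorem 3.2 of \cite{CalLM2}:

\begin{theorem}\label{verma}
For all $k\geq 1$ and $0\leq i\leq k$, we have
$\Ker\pi_\Lambda=I_\Lambda v^N_\Lambda$. For $i=k$ we also have
$\Ker\pi'_\Lambda=I'_\Lambda v^N_\Lambda$.
\end{theorem}

\section{Proof of the main result}

We interleave the unstarred variables of $\mathcal{F}$ by setting
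\[
\xi^c_{2p}=\phi_c(-p-\tfrac12),\qquad
\xi^c_{2p+1}=\psi_c(-p-\tfrac12)\qquad(p\geq 0).
\]
In the exterior algebra $E\subset\mathcal{F}$ that they generate, put
\begin{equation}\label{omega}
\Omega=\xi_0^1\cdots\xi_0^i,\qquad
\omega_n=\sum_{c=1}^k\
\sum_{\substack{j+l=2n-1\\ j,l\geq 0,\ j\text{ even}}}\xi_j^c\xi_l^c
\qquad(n\geq 1),
\end{equation}
with $\Omega=1$ if $i=0$. The $\omega_n$ are even, so they commute. For
$a\in A$ we write $a(\omega)$ for the result of substituting $\omega_n$
for $y_n$.

\begin{lemma}\label{model}
We have $I_\Lambda\subset\Ker f_\Lambda=\{a\in A\mid a(\omega)\Omega=0\}$.
\end{lemma}

\begin{proof}
The unstarred operators anticommute with one another, and those with
positive argument annihilate $E$. So on $E$ the operator $x_\alpha(0)$
is zero and $x_\alpha(-n)$ is multiplication by $\omega_n$. By
Proposition \ref{kac}, the description of the kernel follows once we
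check (\ref{hw}) for $v=\Omega$.

The operator $h(0)$ counts unstarred minus starred variables, so
$h(0)\Omega=i\Omega$. We have $\omega_1^{k-i+1}\Omega=0$, because each
term contains $k+1$ factors taken from $\xi_0^1,\dots,\xi_0^k$. On a
monomial in the variables $\phi_c(-\frac12)$ and $\psi_c^*(-\frac12)$,
the operator $\psi^*_c(r)\phi^*_c(s)$ vanishes unless $r\leq-\frac12$
and $s\leq\frac12$. Thus $x_{-\alpha}(1)\Omega=0$, and $x_{-\alpha}(0)$
acts on such monomials by exchanging one factor $\phi_c(-\frac12)$ for
$\psi_c^*(-\frac12)$. Hence $x_{-\alpha}(0)^{i+1}\Omega=0$, and
(\ref{hw}) holds.

Finally,
\[
\sum_{n\geq 1}\omega_nz^n
=\sum_{c=1}^k z\Bigl(\sum_{p\geq 0}\xi^c_{2p}z^p\Bigr)
\Bigl(\sum_{p\geq 0}\xi^c_{2p+1}z^p\Bigr)
\]
is a sum of $k$ commuting elements of square zero, so its $(k+1)$-st
power vanishes. Thus $R_t(\omega)=0$, and all the generators of
$I_\Lambda$ lie in the kernel.
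\end{proof}

Now we introduce the degeneration. Grade the algebras $E$ and $A$ by
\emph{moment}, where
\[
\xi_j^c\ \text{ has moment }\ j^2,\qquad
y_n\ \text{ has moment }\ (n-1)^2+n^2.
\]
For a nonzero element $a$ of either algebra, let $\init(a)$ be its
nonzero component of least moment. We shall use the following
observation twice:
\begin{itemize}
\item[$(*)$] Among the multisets of integers of given size and sum, the
one whose entries differ by at most $1$ has strictly the least sum of
squares.
\end{itemize}
Indeed, there is exactly one such multiset, and replacing two entries
$p$ and $q\geq p+2$ by $p+1$ and $q-1$ lowers the sum of squares.

Applying $(*)$ to the pairs $\{j,l\}$ in (\ref{omega}) gives
\[
\bar\omega_n:=\init(\omega_n)=(-1)^{n-1}\sum_{c=1}^k\xi^c_{n-1}\xi^c_n,
\]
which has the same moment as $y_n$. The moment of $\Omega$ is $0$. So
if $a\in A$ is nonzero and $\init(a)$ has moment $\mu$, then the
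component of moment $\mu$ of $a(\omega)\Omega$ is
$\init(a)(\bar\omega)\Omega$. By Lemma \ref{model},
\begin{equation}\label{degen}
0\neq a\in\Ker f_\Lambda\quad\Longrightarrow\quad
\init(a)(\bar\omega)\,\Omega=0.
\end{equation}

Given a monomial $y^m=y_1^{m_1}y_2^{m_2}\cdots$, we set $m_0=i$, and we
call $y^m$ \emph{admissible} if
\begin{equation}\label{adm}
m_n+m_{n+1}\leq k\qquad\text{for all } n\geq 0.
\end{equation}

\begin{lemma}\label{pauli}
The kernel of the map $a\mapsto a(\bar\omega)\Omega$ is spanned by the
nonadmissible monomials.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,k\}$ let $\xi_n^S=\prod_{c\in S}\xi_n^c$, in
increasing order. The $k$ summands of $\bar\omega_n$ commute and have
square zero, so
$\bar\omega_n^{\,r}=r!\sum_{|S|=r}\pm\,\xi_{n-1}^S\xi_n^S$. Therefore
the image of $y^m$ is
\begin{equation}\label{expansion}
m_1!\,m_2!\cdots\ \sum\pm\,
\xi_0^{S_0\cup S_1}\,\xi_1^{S_1\cup S_2}\,\xi_2^{S_2\cup S_3}\cdots,
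\end{equation}
where $S_0=\{1,\dots,i\}$ and the sum runs over all sequences of
subsets $S_1,S_2,\dots$ of $\{1,\dots,k\}$ with $|S_n|=m_n$ and
$S_{n-1}\cap S_n=\emptyset$. Choosing the subsets one after another, we
see that the sum is nonempty exactly when (\ref{adm}) holds.

An exterior monomial in (\ref{expansion}) determines the disjoint
unions $S_n\cup S_{n+1}$. Since $S_0$ is given, it determines every
$S_n$, and hence $m$. So no exterior monomial occurs twice, either for
the same $m$ or for different $m$. The images of the admissible
monomials are therefore linearly independent, and the other images are
zero.
\end{proof}

The next lemma is Levi's reduction \cite{Le}, expressed in terms of
moment.

\begin{lemma}\label{reduce}
Every nonadmissible monomial equals $\init(b)$ for some
$b\in I_\Lambda$ that is homogeneous with respect to weight.
\end{lemma}

\begin{proof}
If $m_0+m_1>k$, take $b=y^m$. Otherwise $m_n+m_{n+1}>k$ for some
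$n\geq 1$, so $y^m=uw$, where $u$ is a product of $k+1$ factors each
equal to $y_n$ or $y_{n+1}$. Let $t$ be the weight of $u$. A term
$y_{n_1}\cdots y_{n_{k+1}}$ of $R_t$ has moment
$2\sum_j n_j^2-2t+k+1$. By $(*)$, we get $\init(R_t)=\gamma u$ for a
positive integer $\gamma$. Take $b=\gamma^{-1}R_tw$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{verma}]
By Section 3 it suffices to prove (\ref{goal}), and Lemma \ref{model}
gives $I_\Lambda\subset\Ker f_\Lambda$. Suppose that
$\Ker f_\Lambda\setminus I_\Lambda$ contains an element $a$, which we
may take homogeneous of some weight $d$. There are only finitely many
monomials of weight $d$, so among such elements of weight $d$ we may
choose $a$ with the moment of $\init(a)$ as large as possible.

By (\ref{degen}) and Lemma \ref{pauli}, $\init(a)$ is a linear
combination of nonadmissible monomials. Applying Lemma \ref{reduce} to
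each of them, we obtain $b\in I_\Lambda$ of weight $d$ with
$\init(b)=\init(a)$. Then $a-b$ lies in
$\Ker f_\Lambda\setminus I_\Lambda$ and has weight $d$, and
$\init(a-b)$ has larger moment than $\init(a)$. This contradicts the
choice of $a$.
\end{proof}

\begin{remark}
For $k=1$ and $i=0$ we have
\[
\omega_1=\underline{\xi_0\xi_1},\qquad
\omega_2=\xi_0\xi_3+\underline{\xi_2\xi_1},\qquad
\omega_3=\xi_0\xi_5+\underline{\xi_2\xi_3}+\xi_4\xi_1,
\]
with the $\bar\omega_n$ underlined. In $R_4=y_2^2+2y_1y_3$ the two
terms have moments $10$ and $14$. Accordingly, the relation
$\omega_2^2+2\omega_1\omega_3=0$ degenerates to $\bar\omega_2^2=0$,
while $\bar\omega_1\bar\omega_3\neq 0$.
\end{remark}

\section{A combinatorial reformulation}

The same lemmas give the known difference-two basis (cf.\ \cite{FS},
\cite{Pr}).

\begin{theorem}\label{basis}
The vectors $y^m\cdot v_\Lambda$, with $y^m$ admissible, form a basis of
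$W(\Lambda)$.
\end{theorem}

\begin{proof}
They are linearly independent by (\ref{degen}) and Lemma \ref{pauli}.
By Lemma \ref{reduce}, a nonadmissible monomial is congruent modulo
$I_\Lambda$ to a linear combination of monomials of the same weight and
larger moment. The moment is bounded in each weight, so they also span.
\end{proof}

\begin{remark}
Let $\chi_i(x,q)$ be the graded dimension of $A/I_\Lambda\simeq
W(\Lambda)$, where $y_n$ contributes $xq^n$, and put $\chi_{k+1}=0$.
The admissible monomials with $m_1<k-i$ are those admissible for $i+1$.
Those with $m_1=k-i$ are obtained from the monomials admissible for
$k-i$ by raising every index by one and multiplying by $y_1^{k-i}$.
Hence
\[
\chi_i(x,q)=\chi_{i+1}(x,q)+(xq)^{k-i}\chi_{k-i}(xq,q)
\qquad(0\leq i\leq k).
\]
These are the Rogers-Selberg recursions, which were obtained from the
presentations in \cite{CLM}.
\end{remark}

\end{document}
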